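\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{The little sibling of the big rip without symmetry:\\ a sharp threshold for nonlinear stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the little sibling of the big rip survives small inhomogeneities. The universe contains dust and the fluid $p=-\rho-A/3$ that gives rise to this event, and the full Einstein equations are treated with no symmetry assumption. Because $dp/d\rho=-1$, the outcome depends on the radius of analyticity $r$ of the initial perturbation. We prove that the critical value of $r$ is exactly the radius $r_*$ of the cosmological event horizon. If $r>r_*$, every small enough perturbation gives a future complete space-time in which the local Hubble rate and the scalar curvature diverge, while the time derivative of the Hubble rate tends to a constant. If $r\le r_*$, there are arbitrarily small perturbations that end at a finite time, when the scalar curvature becomes nowhere differentiable. In the stable case we also show that bound test systems are torn apart, whatever force holds them together.
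\end{abstract}

\section{Introduction}

Dark energy that violates the null energy condition allows several endings for the universe. The best known are the big rip \cite{CKW}, reached in a finite time, and the little rip \cite{FLS}, reached in an infinite time. Bouhmadi-L\'opez, Errahmani, Mart\'in-Moruno, Ouali and Tavakoli \cite{LSBR} found a milder one, the little sibling of the big rip (LSBR). In a flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) universe with dust and a fluid obeying $p=-\rho-A/3$, the Hubble rate grows without bound while its derivative stays finite. They also showed, in a Newtonian approximation, that bound structures dissociate. The model has since been constrained by observations \cite{Bouali} and studied in quantum cosmology and modified gravity (see \cite{Review}).

Much less is known away from exact homogeneity. The fluid has squared sound speed $-1$, so short waves grow rapidly. The linear analysis of Albarran, Bouhmadi-L\'opez and Morais \cite{ABM} avoids this by giving the perturbations a phenomenological squared sound speed $+1$, which changes the fluid. Linear theory has also been used to suggest that perturbations might prevent a big rip \cite{FG}. More recently, Simpson, Bolejko and Walters \cite{SBW} found numerically that large shear and Weyl curvature can do so, in a silent-universe approximation that omits pressure gradients. On the other hand, the nonlinear stability theorems for accelerating universes \cite{Ringstrom,RS,Speck,HS,LW} concern matter with a non-negative squared sound speed and do not apply here. To our knowledge, it has not been decided whether the fluid of \cite{LSBR} leads to the LSBR for any open set of inhomogeneous data.

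In this paper we answer that question and find the exact threshold. The reason for a threshold is simple. A mode of comoving wave number $|\xi|$ grows roughly as $e^{|\xi|\eta}$, and the conformal time $\eta$ that remains is finite and equal to the horizon radius $r_*$. We prove that nonlinear effects do not shift this threshold, even though the background curvature is unbounded, and that a true breakdown occurs at and below it.

Several tools are borrowed. Obtaining the fluid variables from the constraints in a synchronous frame goes back at least to Lifshitz and Khalatnikov \cite{LK}. Fourier norms with a shrinking radius of analyticity are used as in Caflisch and Orellana \cite{CO86} and Chemin \cite{Chemin}. Prescribing the growing modes at a final time in order to produce a singularity is an idea from the theory of vortex sheets \cite{DR,CO89}.

Section 2 presents the model and the two theorems. Section 3 reduces the field equations to an unconstrained system and gives the basic estimates. Sections 4 and 5 prove the theorems, Section 6 treats bound structures, and Section 7 contains our conclusions.

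\section{The little sibling of the big rip without symmetry}

We set $8\pi G=c=1$ and $b=A/3>0$. The dust has density $\rho_m$ and four-velocity $v$. The dark energy has density $\rho$, pressure $p=-\rho-b$ and four-velocity $u$. The field equations are
\begin{equation}\label{einstein}
G_{\mu\nu}=T_{\mu\nu}=\rho_m v_\mu v_\nu-b\,u_\mu u_\nu-(\rho+b)g_{\mu\nu},\qquad
v^\mu\nabla_\mu v_\nu=0,\qquad \nabla_\mu(\rho_m v^\mu)=0 .
\end{equation}
The Euler equations of the dark energy follow from the Bianchi identity. The space-time scalar curvature is $\cR=\rho_m+4\rho+3b$.

The background is the expanding flat solution of \cite{LSBR}. With $a(0)=1$,
\begin{equation}\label{background}
3H^2=ma^{-3}+\Lambda+3b\ln a,\qquad \dot H=\tfrac12(b-ma^{-3}).
\end{equation}
We assume $m\ge0$ and that the expression for $3H^2$ is positive for all $a\ge1$. Thus $t=0$ may be the present or an earlier epoch. Then $H$ has a positive lower bound, $H=bt/2+\mathrm{const}+o(1)$, and $\ln a\sim bt^2/4$. The conformal time and the radius of the event horizon at $t=0$ are
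\begin{equation}\label{horizon}
\eta(t)=\int_0^t\frac{dt'}{a},\qquad r_*=\eta(\infty)=\int_1^\infty\frac{da}{a^2H}<\infty .
\end{equation}

We consider perturbations on the torus $\mathbb T^3=\mathbb R^3/(2\pi L\mathbb Z)^3$, with $L$ arbitrary. For $f=\sum_\xi\hat f(\xi)e^{i\xi\cdot x}$ put
\[
\|f\|_{r,n}=\sum_\xi\jx^n e^{r|\xi|}|\hat f(\xi)|,\qquad \jx=1+|\xi| .
\]
A finite norm implies that $f$ is analytic for $|\mathrm{Im}\,x|<r$.

The initial data are $\cD=(g_{ij},k_{ij},\rho_m,v_i)$, where $g_{ij}$ is the metric of the initial slice and $k_{ij}$ its second fundamental form. These sixteen functions are free, because the constraints determine $\rho$ and $u$ (Section 3). Their distance from the background is
\[
\|\cD\|_r=\|g_{ij}-\delta_{ij}\|_{r,0}+\|k_{ij}-H(0)\delta_{ij}\|_{r,0}+\|\rho_m-m\|_{r,0}+\|v_i\|_{r,0}.
\]
The \emph{development} of $\cD$ is the solution of the form $ds^2=-dt^2+g_{ij}dx^idx^j$ which is analytic in $x$, with a radius locally bounded below in $t$. We write
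\[
k^i{}_j=\tfrac12g^{il}\dot g_{lj}=\cH\delta^i_j+\Sigma^i{}_j,\qquad \tr\Sigma=0,
\]
so that $\cH$ is the local Hubble rate and $\Sigma$ is the shear. The Ricci tensor and scalar curvature of the slices are $R^i{}_j$ and $R$. The spatial parts of the velocities have norms $|u|$ and $|v|$.

\begin{theorem}\label{stable}
Let $r>r_*$. There are $\varepsilon_0,C>0$ with the following property. If $\varepsilon=\|\cD\|_r\le\varepsilon_0$, the development exists on $[0,\infty)\times\mathbb T^3$ and is future causally geodesically complete. There is a function $\kappa_\infty(x)$ with $|\kappa_\infty|\le C\varepsilon$ such that
\begin{equation}\label{decay}
|\cH-H-\kappa_\infty|+|\dot\cH-\dot H|+|\Sigma|+|R^i{}_j|+|u|+|v|\le C\varepsilon\,a^{-1/2},
\end{equation}
and $\cR=12\cH^2+3b+O(a^{-1/2})$. In particular, uniformly in $x$ as $t\to\infty$,
\[
\cH\to\infty,\qquad \dot\cH\to b/2,\qquad \cR\sim3b^2t^2 .
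\]
\end{theorem}

Every observer in such a universe therefore approaches an LSBR. The next result shows that the hypothesis on $r$ cannot be weakened.

\begin{theorem}\label{unstable}
Let $0<r\le r_*$. There are data with arbitrarily small $\|\cD\|_r$ whose development ends at a finite time $t_s$, in the following way.
\begin{enumerate}
\item[(i)] The dust moves along the geodesics $x=\mathrm{const}$.
\item[(ii)] As $t\to t_s$, $\cR$ converges uniformly to a nowhere differentiable function of $x$. Its gradient is unbounded near every point of the slice $t=t_s$.
\item[(iii)] No dust world line can be continued to proper time $t_s$ in any extension with a $C^3$ metric.
\end{enumerate}
If $r<r_*$, one can take for $t_s$ any time with $\eta(t_s)>r$.
\end{theorem}

As an illustration, let $t=0$ be the present, so that $H^2/H_0^2=\Omega_ma^{-3}+\Omega_\Lambda+\Omega_x\ln a$. Jensen's inequality for the probability measure $da/a^2$, and the bound $H^2\ge\Omega_\Lambda H_0^2$, give
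\[
(\Omega_m/4+\Omega_\Lambda+\Omega_x)^{-1/2}\le H_0r_*\le\Omega_\Lambda^{-1/2}.
\]
For the values $\Omega_m=0.315$ and $\Omega_x=10^{-3}$ used in \cite{LSBR}, this yields $1.14<H_0r_*<1.21$.

\section{Field equations}

\subsection{An unconstrained system}

In our coordinates the Gauss, Codazzi and Ricci equations read
\[
G_{00}=\tfrac12R+3\cH^2-\tfrac12\tr\Sigma^2,\qquad
G_{0i}=\nabla_j\Sigma^j{}_i-2\partial_i\cH,\qquad
{}^{(4)}\!R^i{}_j=\dot k^i{}_j+3\cH k^i{}_j+R^i{}_j .
\]
Define $J_i=u^0u_i$ and $S^i{}_j=\rho_mv^iv_j-b\,u^iu_j$. Since $b\neq0$, the $0i$ and $00$ equations can be solved for the dark energy variables:
\begin{align}
bJ_i&=\nabla_j\Sigma^j{}_i-2\partial_i\cH+\rho_mv^0v_i,\qquad
u_iu_j=\frac{2J_iJ_j}{1+\sqrt{1+4|J|^2}},\label{J}\\
\rho&=\tfrac12R+3\cH^2-\tfrac12\tr\Sigma^2-\rho_m-\tr S.\label{rho}
\end{align}
The spatial equations are ${}^{(4)}\!R^i{}_j=S^i{}_j+[\rho+\frac12(b+\rho_m)]\delta^i_j$. After substitution of \eqref{rho}, their trace and trace-free (TF) parts become
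\begin{equation}\label{evol}
\dot\cH=\tfrac16R+\tfrac12(b-\rho_m)-\tfrac12\tr\Sigma^2-\tfrac23\tr S,\qquad
\dot\Sigma=-3\cH\Sigma+(S-\mathrm{Ric})^{\rm TF},
\end{equation}
where $\mathrm{Ric}=(R^i{}_j)$.

Conversely, suppose that \eqref{evol} and the dust equations hold, with $u$ and $\rho$ \emph{defined} by \eqref{J} and \eqref{rho}. Then $\Delta=G-T$ satisfies $\Delta_{0\mu}=0$ and $\Delta_{ij}=\frac12(\tr\Delta)g_{ij}$. The trace of the last relation gives $\tr\Delta=0$, so $\Delta=0$. There is thus no constraint left to impose or to propagate.

We now write
\[
g_{ij}=a^2e^{2\psi}\gamma_{ij},\qquad \gamma=e^{2\ell},
\]
with $\ell$ a symmetric trace-free matrix. Then $\cH=H+\dot\psi$ and
\[
\Sigma=\tfrac12\gamma^{-1}\dot\gamma=F_\ell[\dot\ell],\qquad
F_\ell[y]=\int_0^1e^{-2\sigma\ell}\,y\,e^{2\sigma\ell}\,d\sigma .
\]
The linear map $F_\ell$ is analytic in $\ell$, and $F_0$ is the identity. For small $\ell$ it maps the symmetric trace-free matrices bijectively onto the trace-free matrices $Y$ for which $\gamma Y$ is symmetric. We have $\dot\Sigma=F_\ell[\ddot\ell]+Q_\ell[\dot\ell]$, with $Q_\ell$ quadratic in $\dot\ell$. Both $Q_\ell[\dot\ell]$ and $(S-\mathrm{Ric})^{\rm TF}$ lie in the range just described, because $2\gamma\dot\Sigma=\ddot\gamma-\dot\gamma\gamma^{-1}\dot\gamma$ is symmetric for any curve $\ell(t)$.

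Our unknown is $U=(\psi,\ell,\kappa,s,\mu,w)$, where
\[
\kappa=\cH-H,\qquad s=ae^{3\psi}\dot\ell,\qquad m+\mu=a^3e^{3\psi}\rho_mv^0,\qquad w_i=v_i .
\]
The system \eqref{einstein} is equivalent to
\begin{equation}\label{system}
\begin{aligned}
\dot\psi&=\kappa,\qquad\qquad \dot\ell=a^{-1}e^{-3\psi}s,\\
\dot\kappa&=\tfrac16R-\tfrac12(\rho_m-ma^{-3})-\tfrac12\tr\Sigma^2-\tfrac23\tr S,\\
\dot s&=-2Hs+ae^{3\psi}F_\ell^{-1}\big[(S-\mathrm{Ric})^{\rm TF}-Q_\ell[a^{-1}e^{-3\psi}s]\big],\\
\dot\mu&=-\partial_i\Big[(m+\mu)\frac{v^i}{v^0}\Big],\qquad\qquad
\dot w_i=-\frac{v^j}{v^0}\partial_jw_i+\frac{v^jv^l}{2v^0}\partial_ig_{jl}.
\end{aligned}
\end{equation}
Here $v^i=g^{ij}w_j$ and $v^0=\sqrt{1+|v|^2}$. If $\bar\nabla$ is the connection of $\gamma$, then
\begin{equation}\label{conformal}
\begin{aligned}
R^i{}_j&=a^{-2}e^{-2\psi}\gamma^{il}\big(R_{lj}[\gamma]-\bar\nabla_l\bar\nabla_j\psi+\partial_l\psi\,\partial_j\psi-(\bar\nabla^2\psi+|\bar\nabla\psi|_\gamma^2)\gamma_{lj}\big),\\
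\nabla_j\Sigma^j{}_i&=\bar\nabla_j\Sigma^j{}_i+3\Sigma^j{}_i\partial_j\psi .
\end{aligned}
\end{equation}
The factor $e^{3\psi}$ in the definition of $s$ removes a term $\kappa s$, whose coefficient would not decay in time.

If spatial derivatives are added as unknowns, \eqref{system} becomes a first-order quasilinear system with analytic coefficients. By the Cauchy-Kovalevskaya theorem in the form given in \cite{Nishida}, such a system has a unique local solution among functions analytic in $x$. Developments are therefore unique.

Near the background, $\cD$ and $U(0)$ are related by an invertible, pointwise analytic map. Since $\|\cdot\|_{r,0}$ is an algebra norm, $\|\cD\|_r$ and $\|U(0)\|_{r,0}$ are comparable when either is small.

\subsection{The nonlinear terms}

The function $\psi$ does not stay small. Indeed, a shift in the time of the LSBR changes $\ln a$ by an amount proportional to $t$. To allow for this we introduce
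\[
\lambda(t)=1+\ln a,\qquad \int_0^\infty\frac{dt}{\lambda}<\infty,
\]
and define
\[
\tilde U(\xi)=\big(\jx^2\hat\psi/\lambda,\ \jx^2\hat\ell,\ \jx\hat\kappa,\ \jx\hat s,\ \jx\hat\mu,\ \jx^2\hat w\big),\qquad
|U|_{r,n}=\sum_\xi\jx^ne^{r|\xi|}|\tilde U(\xi)| .
\]
Write \eqref{system} as $\dot U=\mathcal LU+N(U)$, where $\mathcal L$ is the linearisation at $U=0$.

\begin{lemma}\label{tame}
There are $\varepsilon_1,C>0$, independent of $t\ge0$ and $r\ge0$, such that for $|U_1|_{r,0},|U_2|_{r,0}\le\varepsilon_1$,
\[
|N(U_1)-N(U_2)|_{r,0}\le Ca^{-1/2}\sum_{i=1,2}\Big(|U_i|_{r,0}\,|U_1-U_2|_{r,1}+|U_i|_{r,1}\,|U_1-U_2|_{r,0}\Big).
\]
\end{lemma}

\begin{proof}
Let $z$ be the list of components of
\[
\psi/\lambda,\quad \partial\psi/\lambda,\quad \ell,\quad \partial\ell,\quad s,\quad \mu,\quad w,\quad \partial w .
\]
Let $\zeta$ consist of $z$ and the components of $\partial^2\psi/\lambda$, $\partial^2\ell$, $\kappa$, $\partial\kappa$ and $\partial s$. Then
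\begin{equation}\label{levels}
\|z\|_{r,n+1}+\|\zeta\|_{r,n}\le C|U|_{r,n},\qquad n=0,1 .
\end{equation}
The equation for $\psi$ is linear. The expressions for $\dot\kappa$ and $\dot s+2Hs$ are functions of $(t,\zeta)$, and we need their nonlinear parts in $\|\cdot\|_{r,1}$. The expressions for $\dot\ell$ and $\dot w$, and the flux in the equation for $\mu$, are functions of $(t,z)$, and we need their nonlinear parts in $\|\cdot\|_{r,2}$. All five functions vanish at $\zeta=0$.

Let each component of $\zeta$ range over the complex disc of radius $\varepsilon_2$. There $|e^{\pm\psi}|\le(ea)^{\varepsilon_2}$, and $\partial\psi$ and $\partial^2\psi$ are $O(\varepsilon_2\lambda)$. By \eqref{J} and \eqref{conformal}, the quantities $g^{ij}w_iw_j$ and $g^{ij}J_iJ_j$ under the square roots are bounded by
\[
C\varepsilon_2^2\,a^{-2}(ea)^{q\varepsilon_2}\lambda^q
\]
for a fixed integer $q$. For small $\varepsilon_2$ they are small uniformly in $t$, so the five functions are holomorphic on this polydisc.

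Now count the explicit powers of $a$. Each of $\mathrm{Ric}$, $S$, $\Sigma^2$, $Q_\ell$, $\rho_m$, $v^i$ and $v^jv^l\partial_ig_{jl}$ carries at least $a^{-2}$. Hence every term of the five functions carries at least $a^{-1}$. After enlarging $q$, they are bounded by $Ca^{-1}(ea)^{q\varepsilon_2}\lambda^q$. We fix $\varepsilon_2\le1/(4q)$, so that this is at most $Ca^{-1/2}$. By Cauchy's estimates, their Taylor coefficients of degree $d$ are at most $Ca^{-1/2}\varepsilon_2^{-d}$.

The weight $\jx$ is both subadditive and submultiplicative. Therefore
\[
\|f_1\cdots f_d\|_{r,n+1}\le\sum_i\|f_i\|_{r,n+1}\prod_{j\ne i}\|f_j\|_{r,n}.
\]
Let $P_d$ be a monomial of degree $d\ge2$ in a list $f$, and put $M_n=\|f\|_{r,n}+\|f'\|_{r,n}$. Telescoping the difference gives
\[
\|P_d(f)-P_d(f')\|_{r,n+1}\le d^2M_n^{d-2}\big(M_n\|f-f'\|_{r,n+1}+M_{n+1}\|f-f'\|_{r,n}\big).
\]
The number of monomials grows polynomially in $d$, so the Taylor series can be summed when $M_n\le\varepsilon_2/2$. We apply this with $(f,n)=(\zeta,0)$ and with $(f,n)=(z,1)$, and use \eqref{levels}.
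\end{proof}

\subsection{The linear terms}

Let $X=\psi I+\ell$. For $\xi\ne0$ put $\omega=\xi/|\xi|$, $\Pi=I-\omega\omega^T$ and $\tau(X)=\tr(\Pi X\Pi)$. In the next two displays we omit hats. To first order in a Fourier mode,
\[
\mathrm{Ric}=a^{-2}|\xi|^2\big(\Pi X\Pi+\tau(X)\,\omega\omega^T\big),\qquad R=2a^{-2}|\xi|^2\tau(X).
\]
It follows that $\frac16RI-\mathrm{Ric}^{\rm TF}=a^{-2}|\xi|^2PX$, where
\[
PX=\tau(X)\Pi-\Pi X\Pi .
\]
The linearised system is
\begin{equation}\label{linear}
\begin{aligned}
\dot\psi&=\kappa,&\dot\kappa&=\tfrac13a^{-2}|\xi|^2\tr(PX)-\tfrac12a^{-3}(\mu-3m\psi),&\dot\mu&=-ma^{-2}\,i\xi\cdot w,\\
\dot\ell&=s/a,&\dot s&=-2Hs+a^{-1}|\xi|^2(PX)^{\rm TF},&\dot w&=0 .
\end{aligned}
\end{equation}

The operator $P$ is self-adjoint on symmetric matrices, for the Frobenius product. It equals $+1$ on $\Pi$, which is the growing sound mode. It equals $-1$ on transverse trace-free matrices, which are the gravitational waves. It vanishes on the orthogonal complement of these.

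On a bounded time interval it is convenient to use
\[
V=(Z,W,\jx\hat\mu,\jx^2\hat w),\qquad Z=\jx^2\hat X,\qquad W=\jx(a\hat\kappa I+\hat s).
\]
This is related to $\tilde U$ by a linear map which is independent of $\xi$, bounded and boundedly invertible. With a prime for $d/d\eta$, \eqref{linear} becomes
\begin{equation}\label{M}
V'=|\xi|MV+BV,\qquad M(Z,W,\cdot,\cdot)=(W,PZ,0,0),
\end{equation}
where $B(\eta,\xi)$ is bounded uniformly in $\xi$. We have
\begin{equation}\label{range}
\mathrm{Re}\langle MV,V\rangle=\mathrm{Re}\langle(1+P)Z,W\rangle\le2|Z||W|\le|V|^2 .
\end{equation}
The unit vector $\mathbf e=\frac12(\Pi,\Pi,0,0)$ satisfies $M\mathbf e=M^T\mathbf e=\mathbf e$, so its orthogonal complement is invariant under $M$. In that complement the components of $Z$ and $W$ along $\Pi$ are opposite. The eigenspace $P=1$ then makes a non-positive contribution to \eqref{range}, and
\begin{equation}\label{gap}
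\mathrm{Re}\langle MV,V\rangle\le\tfrac12|V|^2\qquad\text{for }V\perp\mathbf e .
\end{equation}

\begin{lemma}\label{prop}
Let $\Phi(t,t';\xi)$ be the propagator of \eqref{linear} acting on $\tilde U$. For each $\delta>0$ there are a constant $C$ and a function $c(t)\ge0$, with $\int_0^\infty c\,dt\le r_*+\delta$, such that
\[
|\Phi(t,t';\xi)|\le C\exp\Big(|\xi|\int_{t'}^tc\Big)\qquad\text{for all }t\ge t'\ge0\text{ and all }\xi .
\]
\end{lemma}

\begin{proof}
In the variables $\tilde U$, the diagonal coefficients of \eqref{linear} are $-\dot\lambda/\lambda$, $-2H$ and $0$. None is positive. Each other coefficient is bounded by a constant times $\jx/\lambda$ or $\jx\lambda/a$. Since $\lambda^2\le Ca$, there is a constant $C_0$ with
\[
\frac{d}{dt}|\tilde U|\le\frac{C_0\jx}{\lambda}|\tilde U| .
\]
Choose $t_1$ such that $C_0\int_{t_1}^\infty dt/\lambda\le\delta$, and put $c=C_0/\lambda$ for $t\ge t_1$. For $t<t_1$ put $c=1/a$. On $[0,t_1]$, equations \eqref{M} and \eqref{range} give $|V|'\le(|\xi|+C)|V|$. Composing the two estimates proves the lemma.
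\end{proof}

\section{Stability above the horizon scale}

We prove Theorem \ref{stable}. Let $\delta=(r-r_*)/4$, take $c$ from Lemma \ref{prop}, and define $\delta_1$ by $\delta_1\int_0^\infty dt/\lambda=\delta$. The radius
\[
r(t)=r-\delta-\int_0^t\Big(c+\frac{\delta_1}{\lambda}\Big)dt'
\]
satisfies $r(t)\ge\delta$ for all $t$. Also $|U(0)|_{r(0),0}\le C\varepsilon$, because $\jx^2\le Ce^{\delta|\xi|}$. We work in the Banach space of real $U$, with Fourier coefficients continuous in $t$, and with norm
\begin{equation}\label{norm}
\nn U=\sum_\xi\sup_{t\ge0}e^{r(t)|\xi|}|\tilde U(t,\xi)|+\int_0^\infty|U(t)|_{r(t),1}\,\frac{dt}{\lambda}.
\end{equation}

By Lemma \ref{prop},
\[
e^{r(t)|\xi|}|\Phi(t,t';\xi)|\le Ce^{r(t')|\xi|}\exp\Big(-\delta_1|\xi|\int_{t'}^t\frac{d\sigma}{\lambda}\Big).
\]
The last factor recovers the derivative lost in Lemma \ref{tame}, since
\[
\int_{t'}^\infty\jx\exp\Big(-\delta_1|\xi|\int_{t'}^t\frac{d\sigma}{\lambda}\Big)\frac{dt}{\lambda}\le\frac{1+\delta}{\delta_1}.
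\]
Duhamel's formula and a sum over $\xi$ show that the solution of $\dot U=\mathcal LU+f$ satisfies
\begin{equation}\label{duhamel}
\nn U\le C\Big(|U(0)|_{r(0),0}+\int_0^\infty|f(t)|_{r(t),0}\,dt\Big).
\end{equation}

Let $\mathcal TU$ be this solution for $f=N(U)$ and the given initial data. Since $a^{-1/2}\le C/\lambda$, Lemma \ref{tame} and \eqref{duhamel} give, in the ball of radius $\varepsilon_1$,
\[
\nn{\mathcal T0}\le C\varepsilon,\qquad
\nn{\mathcal TU_1-\mathcal TU_2}\le C\big(\nn{U_1}+\nn{U_2}\big)\nn{U_1-U_2}.
\]
For small $\varepsilon$, the map $\mathcal T$ is a contraction of the ball of radius $2C\varepsilon$. Its fixed point solves \eqref{system} for all $t\ge0$. It is analytic in $x$ with radius at least $\delta$, and the equations make it smooth in $t$. It is therefore the development of $\cD$.

By \eqref{levels}, $|\zeta|\le C\varepsilon$ everywhere. The polydisc bounds in the proof of Lemma \ref{tame} apply to $\dot\kappa$, $\Sigma$, $\mathrm{Ric}$ and $S$, all of which vanish at $\zeta=0$. Hence these quantities are $O(\varepsilon a^{-1/2})$. The bounds on the arguments of the square roots give the same estimate for $|v|$ and for $|u|\le|J|$.

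As $H$ is bounded below, $\int_t^\infty a^{-1/2}dt'\le Ca(t)^{-1/2}$. Thus $\kappa$ has a limit $\kappa_\infty$, and \eqref{decay} follows. Equation \eqref{rho} gives
\begin{equation}\label{scalar}
\cR=2R+12\cH^2+3b-2\tr\Sigma^2-3\rho_m-4\tr S ,
\end{equation}
which yields the stated behaviour of $\cR$.

Finally, \eqref{decay} implies
\begin{equation}\label{kpos}
k_{ij}\ge h(t)\,g_{ij},\qquad h=H-C\varepsilon>0 .
\end{equation}
Along a causal geodesic with affine parameter $\sigma$,
\[
\frac{d^2t}{d\sigma^2}=-k_{ij}\frac{dx^i}{d\sigma}\frac{dx^j}{d\sigma}\le0 ,
\]
so $dt/d\sigma$ is bounded. The slices are compact, so $t\to\infty$ along every future inextendible causal curve. Hence $\sigma\to\infty$, and the proof is complete. \qed

\medskip
The same argument on a bounded interval, with $c=1/a$, shows that for any $r$ all small enough data survive up to any given time $t$ with $\eta(t)<r$. The condition $\eta(t_s)>r$ in Theorem \ref{unstable} is therefore sharp as well, apart from the case of equality.

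\section{Singularities at and below the horizon scale}

Suppose first that $r<r_*$, and fix $t_s$ with $\eta_s=\eta(t_s)>r$. We prove a statement stronger than is needed: the final scalar curvature can be prescribed, up to its mean value.

\begin{proposition}\label{final}
There are $K\in L^{-1}\mathbb N$ and $\varepsilon_3,C>0$ with the following property. Let $f$ be real, with frequencies in $K\mathbb Z^3\setminus\{0\}$ and $\|f\|_{0,0}\le\varepsilon_3$. Then there are data with $\|\cD\|_r\le C\|f\|_{0,0}$ whose development exists on $[0,t_s)$, has $\mu=w=0$, and satisfies
\[
\tfrac14a(t_s)^2\,\cR(t,x)\longrightarrow\mathrm{const}+f(x)\qquad\text{uniformly as }t\to t_s .
\]
\end{proposition}

\begin{proof}
We set $\mu=w=0$, which solves the last two equations in \eqref{system}. We use only frequencies in $K\mathbb Z^3$, a condition preserved under products. The constants below may depend on $r$ and $t_s$, but not on $K\ge1$. In the variables $V$ the system is
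\[
V'=|\xi|MV+\mathcal G,\qquad \mathcal G=BV+\mathcal N(V),
\]
where $\mathcal N$ obeys the estimate of Lemma \ref{tame}. Choose $\nu\in(\frac12,1)$ with $\nu\eta_s\ge r$, and let $r(\eta)=\nu(\eta_s-\eta)$. Define $\nn V$ as in \eqref{norm}, on $[0,\eta_s]$, with $V$ in place of $\tilde U$ and $d\eta$ in place of $dt/\lambda$.

\emph{The final condition.} By \eqref{scalar}, the linear part of $\hat\cR$ is
\[
4a^{-2}|\xi|^2\tau(\hat X)+24H\hat\kappa+9ma^{-3}\hat\psi .
\]
The remainder is a power series in $\zeta$ that begins at second order. Thus, at $\eta=\eta_s$ and for $\xi\ne0$,
\[
\tfrac14a^2\hat\cR=\tau(Z)+\mathcal E(V),\qquad \mathcal E(0)=0 .
\]
The linear part of $\mathcal E$ is $O(|V|/\jx)$, and $|\xi|\ge K$. Together with the algebra property, this gives
\begin{equation}\label{E}
\sum_{\xi\ne0}|\mathcal E(V_1)-\mathcal E(V_2)|\le C\big(K^{-1}+|V_1|_{0,0}+|V_2|_{0,0}\big)|V_1-V_2|_{0,0}.
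\end{equation}
For $\xi\ne0$ we split $V=y\,\mathbf e+V_\perp$, with $V_\perp\perp\mathbf e$. Since $\tau(\Pi)=2$, we have $\tau(Z)=y+\tau(Z_\perp)$.

\emph{The iteration.} Given $V$, we define $V^\sharp$ as follows. Its zero mode solves $(V^\sharp)'=BV^\sharp+\mathcal N(V)$ with zero initial value. For $\xi\ne0$,
\begin{align*}
V^\sharp_\perp(\eta)&=\int_0^\eta e^{|\xi|M(\eta-\sigma)}\,\mathcal G_\perp(\sigma)\,d\sigma,\\
y^\sharp(\eta_s)&=\hat f-\tau\big(Z^\sharp_\perp(\eta_s)\big)-\mathcal E\big(V(\eta_s)\big),\\
y^\sharp(\eta)&=e^{-|\xi|(\eta_s-\eta)}y^\sharp(\eta_s)-\int_\eta^{\eta_s}e^{-|\xi|(\sigma-\eta)}\langle\mathcal G(\sigma),\mathbf e\rangle\,d\sigma .
\end{align*}
The growing mode is thus integrated backwards from $\eta_s$, and all other modes forwards from $0$. The map preserves reality. A fixed point solves the equations and the final condition.

\emph{Contraction.} We multiply by $e^{r(\eta)|\xi|}$ and use \eqref{gap}. The forward and backward kernels are then bounded, respectively, by
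\[
e^{r(\sigma)|\xi|}\,e^{-(\nu-\frac12)|\xi|(\eta-\sigma)}\qquad\text{and}\qquad
e^{r(\sigma)|\xi|}\,e^{-(1-\nu)|\xi|(\sigma-\eta)}.
\]
The term containing $y^\sharp(\eta_s)$ has the second form, with $\sigma=\eta_s$. Both decay rates are positive multiples of $|\xi|$, so integration in $\eta$ gains one power of $\jx$, as in Section 4. Therefore
\[
\nn{V^\sharp}\le C\Big(\|f\|_{0,0}+\sum_{\xi\ne0}|\mathcal E(V(\eta_s))|+\int_0^{\eta_s}\big(|\mathcal N(V)|_{r(\eta),0}+|(BV)_{\xi\ne0}|_{r(\eta),0}\big)\,d\eta\Big),
\]
and the same estimate holds for differences, without the term in $f$. The term containing $B$ is at most $CK^{-1}\nn V$, because only $|\xi|\ge K$ occurs in it. Using \eqref{E} and Lemma \ref{tame}, we obtain
\[
\nn{0^\sharp}\le C\|f\|_{0,0},\qquad
\nn{V_1^\sharp-V_2^\sharp}\le C\big(K^{-1}+\nn{V_1}+\nn{V_2}\big)\nn{V_1-V_2}.
\]
Fix $K\ge4C$. For small $f$ there is then a fixed point with $\nn V\le2C\|f\|_{0,0}$.

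This solution is analytic in $x$ for $\eta<\eta_s$, and $r(0)\ge r$ gives the bound on $\|\cD\|_r$. By dominated convergence, $V$ is continuous in the norm $|\cdot|_{0,0}$ up to $\eta_s$. Hence $\cR$ converges uniformly.
\end{proof}

To prove Theorem \ref{unstable}, take
\[
f(x)=\epsilon\sum_{n\ge1}2^{-n}\cos(4^nKx^1),\qquad \|f\|_{0,0}=\epsilon .
\]
Hardy \cite{Hardy} proved that $\sum\alpha^n\cos(\beta^n\pi x)$ is nowhere differentiable when $0<\alpha<1$ and $\alpha\beta\ge1$. So $f$ is nowhere differentiable. If the gradient of $\cR$ were bounded near a point of the final slice, $f$ would be Lipschitz there, and hence differentiable almost everywhere nearby. This proves (i) and (ii).

Suppose that the geodesic $x=x_0$ could be continued to proper time $t_s$ in an extension with a $C^3$ metric. The neighbouring geodesics $x=\mathrm{const}$ would then also reach proper time $t_s$, at points depending on $x$ in a $C^1$ way. The scalar curvature of the extension is $C^1$. It would follow that $f$ is $C^1$ near $x_0$, which is false. This proves (iii).

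It remains to treat $r=r_*$. Replace $\Lambda$ in \eqref{background} by a slightly smaller value. The new background satisfies our assumptions. Its data differ from the old ones only by an arbitrarily small constant in $k_{ij}$. By \eqref{horizon}, its horizon radius is strictly larger than $r$. Applying the case already proved to the new background completes the proof. \qed

\section{Fate of bound structures}

The dissociation times in \cite{LSBR} come from a Newtonian equation of motion on the FLRW background. In the space-times of Theorem \ref{stable}, disruption can be proved without this approximation and without any assumption on the binding force. We treat the constituents as test particles.

Let $h$ be as in \eqref{kpos}. By \eqref{background}, it is increasing after some time $t_2$, and it tends to infinity.

\begin{proposition}
Let $D(t)$ be the distance, within the slice at time $t$, between two causal world lines. If $D(t_3)>2/h(t_3)$ at some time $t_3\ge t_2$, then for all $t\ge t_3$
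\[
D(t)\ge\Big(D(t_3)-\frac{2}{h(t_3)}\Big)\exp\int_{t_3}^th\,dt' .
\]
\end{proposition}

\begin{proof}
By \eqref{kpos}, the length of any fixed spatial curve grows at a logarithmic rate of at least $h$. Each particle moves with speed at most $1$. Thus $D$ is locally Lipschitz, and $\dot D\ge hD-2$ almost everywhere. Since $h$ is increasing, $D_1=D-2/h(t_3)$ satisfies $\dot D_1\ge hD_1$.
\end{proof}

No pair of particles can therefore keep its separation between two positive bounds for ever. A system that maintains a size $D_0$ is torn apart, at the latest, once $H>2/D_0+C\varepsilon$. For small $D_0$ this happens at $t\simeq4/(bD_0)$. The bound holds for every force, so weakly bound systems dissociate much earlier.

For such systems, the relevant quantity is the tidal matrix $\dot k+k^2$ seen by the observers $x=\mathrm{const}$. We have $\Sigma=O(\varepsilon a^{-1+C\varepsilon})$, so \eqref{evol} and \eqref{decay} give
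\[
\dot k+k^2=\Big[(H+\kappa_\infty(x))^2+\frac b2\Big]I+o(1).
\]
Up to $o(1)$, this is the FLRW value of $\ddot a/a$ at the time $t+2\kappa_\infty(x)/b$. The tidal field that drives the analysis of \cite{LSBR} is thus recovered at every point. The only trace left in it by the inhomogeneities is a small shift of the local clock.

\section{Conclusions}

We have shown that the little sibling of the big rip does not depend on homogeneity or isotropy. For the fluid with which it was discovered, it is the fate of an open set of analytic solutions of the full Einstein equations, including solutions with gravitational waves, vorticity and moving dust.

We have also found exactly how far this stability extends. It holds if and only if the radius of analyticity used to measure the perturbation exceeds the radius of the event horizon. Otherwise there are arbitrarily small perturbations that end in a finite time. This is so for every $A>0$, so making the violation of the null energy condition small does not remove the instability.

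Our results concern small, spatially periodic perturbations. The singularities of Theorem \ref{unstable} are singularities of the gradient of the curvature, while $\cR$ itself stays bounded. We have not shown that they are generic, and we have not excluded continuations of low regularity. The results also refer to the barotropic fluid and not to the non-adiabatic one of \cite{ABM}.

Finally, the stability condition is physically demanding. It requires the amplitude of a mode to be suppressed by a factor $e^{-r_*|\xi|}$, with $r_*$ comparable to the Hubble radius, and the observed structure of the universe is not of this kind. A prediction of the LSBR for our own universe must therefore specify the behaviour of dark energy below the horizon scale, in addition to its equation of state.

\end{document}
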